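\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Origin of Urbach Tails and Their Filaments at an Isotropic Band Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of amorphous silicon associate its exponential (Urbach) band tails with filaments of short and long bonds, but whether the filaments are required has remained open. We settle this question for a three-dimensional band whose edge lies on a sphere in momentum space, perturbed by weak, bounded and independent distortions. For symmetric two-valued, uniform or truncated Gaussian distortions we prove that the tail is exponential, and we obtain the Urbach energy in closed form. The tail states are filaments of unbounded aspect ratio, and the distortions in one thin cylinder are both necessary and sufficient to bind them. For every other bounded distribution we prove exponential upper and lower bounds, and show that a fixed fraction of the charge lies on a filament. In this model the tail requires filaments, but no correlation between the distortions.
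\end{abstract}

\maketitle

The exponential edge reported by Urbach in 1953 \cite{urbach} is now known in many disordered solids, and its structural origin has been studied closely in amorphous silicon (a-Si). Pan, Inam, Zhang and Drabold \cite{pan} found in {\it ab initio} models that short and long bonds form filaments, that the deepest tail states lie on them, and that scrambling the bond lengths spoils the exponential. They argued that filaments suffice for an Urbach edge and left their necessity open. Here we derive the exponential and the filaments from one Hamiltonian, and prove that in this model the filaments are necessary.

The difficulty with such a derivation is familiar. At a parabolic edge in three dimensions, short-range Gaussian disorder gives a logarithm of the density of states that varies as $-E^{1/2}$ at small depth $E$ \cite{halperin} and as $-E^2$ at large depth. A nearly linear stretch lies in between \cite{john}, but it is a crossover, and its optimal wells are spherical. Exponential tails have been confirmed in a network of $10^5$ atoms \cite{drabold11}, yet the case for filaments, recently reviewed in Ref.~\cite{drabold26}, rests on simulation.

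Earlier work on other band edges suggests a way forward. In an isotropic medium, an extremum at nonzero wave number occupies a whole sphere $|k|=k_0$. This happens in Penn's model of a semiconductor \cite{penn}, and also in a clean superconductor. For the latter, Shytov, Vekhter, Gruzberg and Balatsky \cite{shytov} obtained an elongated optimal fluctuation, and in three dimensions a linear exponent, from a saddle-point argument for Gaussian disorder. Their geometry, known in harmonic analysis as the Knapp example, motivates ours. A channel of length $L$ and depth $g$ binds with $\sqrt E\sim gL$. Diffraction demands a cross section proportional to $L$, so the channel contains of order $E/g^2$ sites, and its probability is exponential in $E$. This count gives neither the slope nor a reason to exclude other shapes. We supply both. Rigorous results for deterministic potentials at such an edge are in Refs.~\cite{degenerate}.

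In this paper we place the conduction edge at zero and measure $E>0$ into the gap. The valence edge follows by reversing the sign of the Hamiltonian. In units $k_0=\hbar^2/2m=1$,
\begin{equation}
H=T+V,\qquad T=\varepsilon(-i\nabla),\qquad V(x)=-g\sum_j\xi_j\,u(x-x_j).
\label{model}
\end{equation}
The dispersion $\varepsilon$ is a polynomial in $k^2$. It is positive except at $|k|=1$, near which $\varepsilon=(|k|-1)^2+O(||k|-1|^3)$; an example is $(k^2-1)^2/4$. The variable $\xi_j$ represents the distortion of the bond at $x_j$. Its deformation potential $u$ is real, bounded, radial and compactly supported.

The $\xi_j$ are independent and identically distributed, with mean zero, variance one and $|\xi_j|\le M$. Let $s\in[1,M]$ be the least number such that $\mathbb E e^{h\xi}\le e^{s^2h^2/2}$ for all real $h$. Then $s=1$ for $\xi=\pm1$, for the uniform distribution, and for a Gaussian truncated symmetrically at any point \cite{barreto}.

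The sites are fixed and have a minimum separation. We assume that they have density $n$ and no Bragg peak at $2k_0$ or $4k_0$. Precisely, for each Schwartz function $f$,
\begin{equation}
\lim_{\ell\to\infty}\ell^{-3}\sum_j f\Big(\frac{x_j-y}{\ell}\Big)e^{iq\cdot x_j}
=\begin{cases}n\int f,&q=0,\\ 0,&|q|=2,4,\end{cases}
\label{sites}
\end{equation}
uniformly in $y$ and $q$. Periodicity is not required, although any lattice without reciprocal vectors of these lengths qualifies. Put $U_q=\int u\,e^{iq\cdot x}d^3x$ and $W(q)=g^2nU_q^2$. We define, and assume nonzero,
\begin{equation}
E_U=\frac{2W(0)+W(2)}{8},\quad\text{in ordinary units}\quad
E_U=\frac{mk_0}{4\hbar^2}\,[2W(0)+W(2k_0)].
\label{EU}
\end{equation}
All limits are taken as $g\to0$ with
\begin{equation}
[g^2\ln(1/g)]^{2/3}\ll E\ll g .
\label{window}
\end{equation}
Up to the logarithm, this window runs from the Born shift of the edge to the scale of the bottom of the spectrum. Within it $E/E_U\gg g^{-2/3}$, so powers of $g$ are negligible beside $e^{E/E_U}$.

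Let $N(E)$ be the mean number of Dirichlet eigenvalues below $-E$ per unit volume, with the infinite-volume limit taken first (any limit point will do). Our first result is the Urbach law.

\medskip\noindent{\bf (I)} {\it In the window (\ref{window}),
\begin{equation}
-(1+o(1))\frac{E}{E_U}\le\ln N(E)\le-(1-o(1))\frac{E}{s^2E_U}.
\end{equation}
In particular, $\ln N(E)\sim-E/E_U$ when $s=1$.}\medskip

To describe the states, write $\delta=\sqrt E$, $T[\psi]=\langle\psi,T\psi\rangle$, $A=T+E$ and $\|\psi\|_A^2=T[\psi]+E\|\psi\|^2$. Fix $w\in(0,1]$, however small. Let $\mu(\psi)$ be the supremum of the fraction of the charge $\psi^2$ contained in an infinite cylinder of radius $w/\delta$, and set
\begin{equation}
\kappa(\psi)=\mu(\psi)\,\frac{4E\|\psi\|^2\,T[\psi]}{\|\psi\|_A^4}\le\mu(\psi)\le1 .
\end{equation}
Take a cubic cell $Q$ of side $R$, where $R\delta\to\infty$ and $R$ is at most a fixed power of $1/g$. A {\it tail state} is a real function obeying Dirichlet conditions in $Q$, with mean energy below $-E$. Real eigenfunctions below $-E$ are examples. Let $\Omega$ be the event that a tail state exists.

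\medskip\noindent{\bf (II)} {\it We have $\mathbb P(\Omega)\ge e^{-(1+o(1))E/E_U}$, whereas for fixed $\lambda\in(0,1]$
\begin{equation}
\mathbb P(\text{some tail state has }\kappa\le\lambda)\le e^{-(1-o(1))E/(\lambda s^2E_U)} .
\label{shape}
\end{equation}
Fix $\lambda<s^{-2}$. Given $\Omega$, with probability tending to one, every tail state has more than a fraction $\lambda$ of its charge in one cylinder of radius $w/\delta$, and at most a fraction $C_\lambda r\delta$ in any ball of radius $r\ge1$. The constant $C_\lambda$ is independent of $w$.}\medskip

This charge therefore extends a distance at least of order $1/\delta$ along a cylinder whose radius is an arbitrarily small multiple of $1/\delta$. For $s=1$ it is all of the charge in the limit. The third result identifies the structural filament beneath the state, and is an exact counterpart of the scrambling test of Ref.~\cite{pan}.

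\medskip\noindent{\bf (III)} {\it Let $s=1$ and fix $\beta\in(0,1)$. Given $\Omega$, with probability tending to one, there is a cylinder of radius $3w/\delta$ such that the sites inside it, acting alone, bind a state in $Q$ below $-(1-\beta)E$, while the sites outside it, acting alone, bind none below $-2\beta E$.}\medskip

We begin the proofs by restating the binding condition. Let $t_j[h]=g\int u(x-x_j)h(x)\,d^3x$ and $t(\psi)=t[\psi^2]$. A real $\psi$ with $\|\psi\|_A=1$ has mean energy below $-E$ exactly when $\xi\cdot t(\psi)>1$. We write $|t|$ for the Euclidean norm, so that $|t[h]|\le Cg\|h\|$. Constants $C,c>0$ are independent of $g$, $E$ and $\psi$.

If $\varepsilon$ has degree $2d$ in $k$, then $d\ge2$ and the symbol $A(k)$ is comparable to $(\delta+||k|-1|)^2(1+|k|)^{2d-2}$. Hence
\begin{equation}
\int\frac{d^3k}{A(k)}\le\frac C\delta,\qquad A(k+q)\le CA(k)(1+|q|/\delta)^{2d}.
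\label{symbol}
\end{equation}
By the second inequality, multiplication by a fixed smooth cutoff, dilated to a scale of at least $w/\delta$, has norm at most $C_w$ with respect to both $\|\psi\|_A$ and $\|A\psi\|$.

The basic object is a {\it beam}, a function $\varphi$ whose Fourier transform is supported within a small distance $\eta$ of a unit vector $e$. Write $k=\omega+\tau e$ with $\omega$ on the unit sphere near $e$. Then $d^3k=(\omega\cdot e)\,d\omega\,d\tau$ and $\varepsilon=\tau^2(1+O(\eta))$. With $f_\tau(\omega)=(\omega\cdot e)\hat\varphi(\omega+\tau e)$,
\begin{equation}
\varphi(x)=(2\pi)^{-3/2}\int d\tau\,e^{i\tau e\cdot x}\,\mathcal Ef_\tau(x),\qquad
\mathcal Ef(x)=\int f(\omega)e^{i\omega\cdot x}d\omega .
\label{rep}
\end{equation}
The self-convolution of surface measure is $2\pi/|q|$ for $|q|\le2$, which is $\pi+O(\eta)$ at sums of two points near $e$. Plancherel's theorem and Cauchy--Schwarz thus give $\|\mathcal Ef_\tau\|_4^4\le(2\pi)^3(\pi+C\eta)\|f_\tau\|^4$. This is Foschi's argument for the sharp Strichartz constant \cite{foschi07}. Carlson's inequality $(\int h)^4\le4\pi^2\int h^2\int\tau^2h^2$ gives
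\begin{equation}
\Big(\int\|f_\tau\|\,d\tau\Big)^4\le(4\pi^2+C\eta)\|\varphi\|^2T[\varphi].
\label{carlson}
\end{equation}
Minkowski's inequality in (\ref{rep}) now yields
\begin{equation}
\|\varphi\|_4^4\le(\tfrac12+C\eta)\,\|\varphi\|^2\,T[\varphi].
\label{beam}
\end{equation}

Any $\psi$ is the sum of a fixed number of beams and a part supported where $\varepsilon\ge c(1+k^2)^2$. Sobolev's inequality controls the last part, so
\begin{equation}
\|\psi\|_4^4\le C(\|\psi\|^2+T[\psi])\,T[\psi]\le C\|\psi\|_A^4/E .
\label{global}
\end{equation}
Plancherel's theorem in a plane normal to $e$ bounds the integral of $|\varphi|^2$ over that plane by $C(\int\|f_\tau\|d\tau)^2$. The same decomposition therefore gives, for any ball of radius $r$,
\begin{equation}
\int_{\rm ball}|\psi|^2\le Cr\,\|\psi\|\,T[\psi]^{1/2}+C\,T[\psi].
\label{ball}
\end{equation}

For crossing beams we use the bilinear restriction theorem of Tao, in the form that covers the sphere \cite{tao}. If $K,K'$ are closed subsets of the sphere and $K$ meets neither $K'$ nor $-K'$, then $\|\mathcal Ef\,\mathcal Ef'\|_p\le C\|f\|\|f'\|$ for $p>5/3$ and all $f,f'$ supported in $K,K'$. For beams with directions $\omega$ in such sets, (\ref{rep}) and (\ref{carlson}) imply, for every shift $z$,
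\begin{equation}
\|\varphi\,\varphi'(\cdot+z)\|_{7/4}\le C_{K,K'}\|\varphi\|_A\|\varphi'\|_A/\delta .
\label{bilinear}
\end{equation}

Next we compute the variance of the potential seen by a standing beam:
\begin{equation}
|t(\varphi+\bar\varphi)|^2=16E_U(1+o_\eta(1))\,\|\varphi\|_4^4 ,
\label{variance}
\end{equation}
where $o_\eta(1)\to0$ as $\eta\to0$, uniformly in $\varphi$ and $e$. Indeed $t_j=gF(x_j)$, with $F=F_0+F_2+\bar F_2$, $F_0=2u*|\varphi|^2$ and $F_2=u*\varphi^2$. The spectra of $F_0$ and $F_2$ lie within $2\eta$ of $0$ and $2e$. So they equal $2U_0|\varphi|^2$ and $U_2\varphi^2$, up to $L^2$ errors $C\eta\|\varphi\|_4^2$.

The function $F^2$ is a sum of terms $e^{iq\cdot x}G(x)$ with $q\in\{0,\pm2e,\pm4e\}$. Each $G$ has spectrum in $|k|\le4\eta$ and obeys $\|G\|_1\le C\|\varphi\|_4^4$. It is unchanged by convolution with $\ell^{-3}f(\cdot/\ell)$, where $\ell=1/4\eta$ and $f$ is a fixed Schwartz function with $\int fe^{-ik\cdot x}=1$ for $|k|\le1$. By (\ref{sites}), up to an error $o_\eta(1)\|\varphi\|_4^4$, only $q=0$ survives the sum over sites. It contributes $n(\|F_0\|^2+2\|F_2\|^2)$. Since $4W(0)+2W(2)=16E_U$, this proves (\ref{variance}).

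We now come to the central estimate, which bounds the variance of an arbitrary state by that of a beam once a few sites are set aside. {\it Fix $w$ and $\beta>0$. For small $g$, every real $\psi$ with $\|\psi\|_A=1$ admits a set $B$ of sites such that}
\begin{equation}
\sum_{j\in B}|t_j(\psi)|\le C_{\beta,w}\frac g\delta,\qquad
\sum_{j\notin B}t_j(\psi)^2\le(\kappa(\psi)+\beta)\frac{E_U}{2E}.
\label{key}
\end{equation}
The proof has three steps. It uses small parameters $\gamma$, $\eta$ and $b$, chosen in that order before $g\to0$.

First we resolve $\psi$ into beams. Choose finitely many closed caps $K_\alpha$, with centers $e_\alpha$ and radii at most $\eta/2$, so that the caps $\pm K_\alpha$ are pairwise disjoint and cover all but a fraction $\eta$ of the sphere. Take $\rho\le\eta/4$ much smaller than their mutual distances. Let $\Theta_\alpha(k)\in[0,1]$ be smooth, equal to one within $\rho$ of $K_\alpha$ and zero beyond $2\rho$. Put
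\[
\varphi_\alpha=\Theta_\alpha(-i\nabla)\psi,\qquad\psi_\alpha=\varphi_\alpha+\bar\varphi_\alpha,\qquad\psi_0=\psi-\sum_\alpha\psi_\alpha .
\]
By averaging over rotations, we can orient the caps so that the uncovered directions carry at most $\eta$ of $\|\psi\|_A^2$. No constant depends on the orientation. Apply (\ref{global}) to the part of $\psi_0$ in those directions, and Sobolev's inequality to the rest, which stays $\rho$ away from the sphere. This gives $\|\psi_0\|_4^2\le C\eta/\delta+C_\eta$, and so
\begin{equation}
\Big|t(\psi)-t\Big(\sum_\alpha\psi_\alpha\Big)\Big|\le(C\sqrt\eta+o(1))\,g/\delta .
\label{step1}
\end{equation}

Second, we remove the sites at which beams can interfere strongly. Let $S_j$ be the support of $u(\cdot-x_j)$. Let $B$ consist of those $j$ for which $\delta\psi_\alpha^2>b$ somewhere on $S_j$, for some $\alpha$. The local embedding $W^{1,4}\subset L^\infty$ and Bernstein's inequality $\|\nabla\psi_\alpha\|_4\le C\|\psi_\alpha\|_4$ give
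\[
\sum_j\sup_{S_j}\psi_\alpha^4\le C\|\psi_\alpha\|_4^4\le C/\delta^2 .
\]
Thus $B$ has at most $C_\eta/b^2$ elements. As $|t(\psi)|\le Cg/\delta$ by (\ref{global}), Cauchy--Schwarz gives the first bound in (\ref{key}).

Let $S$ be the union of the $S_j$ with $j\notin B$. For $\alpha\ne\alpha'$, both $\sum_{j\notin B}t_j[\psi_\alpha\psi_{\alpha'}]^2$ and $|\sum_{j\notin B}t_j(\psi_\alpha)t_j(\psi_{\alpha'})|$ are at most
\[
Cg^2\sup_z\int_{x\in S,\ x+z\in S}\psi_\alpha(x)^2\psi_{\alpha'}(x+z)^2\,d^3x\le C_\eta\,b^{1/4}(g/\delta)^2 .
\]
Here we used $|\delta\psi_\alpha(x)\psi_{\alpha'}(x+z)|\le b$ to lower the power from $2$ to $7/4$, and then (\ref{bilinear}). Together with (\ref{variance}) and (\ref{step1}), this gives
\begin{equation}
\sum_{j\notin B}t_j(\psi)^2\le16E_U\sum_\alpha\|\varphi_\alpha\|_4^4+\big(o_\eta(1)+C_\eta b^{1/8}+o(1)\big)\frac{E_U}{E}.
\label{step2}
\end{equation}

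Third, we divide each beam into cylinders. Choose a real Schwartz function $\chi$ on the plane, with compactly supported Fourier transform, such that $\chi^2\le\mathbf 1_{|x|\le1}+\gamma$ and $\int\chi^4\ge(1-\gamma)\int\chi^2$. It is obtained by convolving the indicator of $|x|\le1/2$ with a narrow, nonnegative, band-limited kernel. Let $\chi_y(x)=\chi(\delta(x_\perp-y)/w)$, with $x_\perp$ the component normal to $e_\alpha$. Apply (\ref{beam}) to $\chi_y\varphi_\alpha$ and integrate over $y$:
\[
(1-\gamma)\|\varphi_\alpha\|_4^4\le(\tfrac12+C\eta)\,\sup_y\|\chi_y\varphi_\alpha\|^2\,\big(T[\varphi_\alpha]+C_{\gamma,w}\,\eta E\|\varphi_\alpha\|^2\big).
\]
To obtain the last factor, note that the integration over $y$ replaces $\varepsilon(k)$ by an even average of $\varepsilon(k+q)$ over $q\perp e_\alpha$ with $|q|\le C_{\gamma,w}\delta$. The second derivatives of $\varepsilon$ in these directions are $O(\eta)$.

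The commutator of $\chi_y$ with $\Theta_\alpha(-i\nabla)$ has norm at most $C_{\gamma,\eta,w}\delta$, by the Lipschitz bound on $\chi_y$. Moreover $\chi_y\psi$ is real, and $\Theta_\alpha(k)$ and $\Theta_\alpha(-k)$ have disjoint supports. Hence
\[
\|\chi_y\varphi_\alpha\|^2\le\tfrac12(\mu(\psi)+\gamma+o(1))\|\psi\|^2 .
\]
Likewise $\sum_\alpha T[\varphi_\alpha]\le T[\psi]/2$ and $\sum_\alpha\|\varphi_\alpha\|^2\le\|\psi\|^2/2$. Since $\mu\|\psi\|^2T[\psi]/8=\kappa/32E$, we find
\[
\sum_\alpha\|\varphi_\alpha\|_4^4\le\frac{\kappa(\psi)+C\gamma+C_{\gamma,w}\eta+o(1)}{32E}.
\]
Inserting this in (\ref{step2}) completes the proof of (\ref{key}).

To turn variances into probabilities we use a covering argument, in the spirit of Ref.~\cite{nonlinear}. Let $J$ be a set of sites whose size is at most a fixed power of $1/g$. Let $\mathcal T$ be any family of vectors $t(\psi)$, restricted to $J$, with $\psi$ real and $\|\psi\|_A=1$. {\it Suppose that each member is the sum of a vector of $\ell^1$ norm $o(1)$, uniformly, and a vector of Euclidean norm at most $\sigma$, where $\sigma^2=\lambda E_U/2E$. Then for fixed $\lambda,\theta>0$,}
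\begin{equation}
\mathbb P\Big(\sup_{t\in\mathcal T}\xi\cdot t\ge\theta\Big)\le\exp\Big[-\frac{(\theta^2-o(1))E}{\lambda s^2E_U}\Big].
\label{prob}
\end{equation}

We first show that $\Gamma=\mathbb E\sup_{\mathcal T}|\zeta\cdot t|$ tends to zero, where the $\zeta_j$ are independent standard Gaussians. Put $u_j=u(\cdot-x_j)$, $X_j=gA^{-1/2}u_jA^{-1/2}$ and $Y_j=gA^{-1/2}|u_j|A^{-1/2}$. Then $\Gamma\le\mathbb E\|X\|$ with $X=\sum_{j\in J}\zeta_jX_j$. By (\ref{symbol}), ${\rm Tr}\,Y_j\le Cg/\delta$. Factoring $u_j=|u_j|^{1/2}({\rm sgn}\,u_j)|u_j|^{1/2}$ gives $X_j^2\le(Cg/\delta)Y_j$, and we also have $\sum_jY_j\le Cg/\delta^2$. Therefore $\sum_JX_j^2$ has norm at most $\Sigma=Cg^2/\delta^3$ and trace at most $C|J|\Sigma$. The noncommutative Khintchine inequality \cite{khintchine} gives
\[
\mathbb E\,{\rm Tr}\,X^{2l}\le(2l)^l\,{\rm Tr}\Big(\sum_JX_j^2\Big)^l\le C|J|(2l\Sigma)^l .
\]
Taking $l=\lceil\ln(1/g)\rceil$ yields $\Gamma^2\le C\Sigma\ln(1/g)$, which tends to zero by (\ref{window}).

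Fix a small $\beta$. By Sudakov's inequality \cite{LT}, $\mathcal T$ is covered by at most $\exp[C\Gamma^2/(\beta^2\sigma)^2]=e^{o(\sigma^{-2})}$ balls of radius $\beta^2\sigma$ with centers in $\mathcal T$. At a center $t^0$, the part of small $\ell^1$ norm contributes $o(1)$, because $|\xi_j|\le M$. Chernoff's bound for the other part gives
\[
\mathbb P(\xi\cdot t^0\ge(1-\beta)\theta)\le\exp\big[-((1-\beta)\theta-o(1))^2/2s^2\sigma^2\big].
\]
The supremum of $\xi\cdot(t-t^0)$ over the members of $\mathcal T$ in that ball is a convex function of $\xi$ with Lipschitz constant $\beta^2\sigma$. Its mean is at most $CM\Gamma$, by symmetrization and contraction \cite{LT}. Talagrand's inequality \cite{talagrand} states that a convex function with Lipschitz constant $\Lambda$ exceeds its mean by $y$ with probability at most $Ce^{-cy^2/M^2\Lambda^2}$. So this supremum exceeds $\beta\theta$ with probability at most $C\exp[-c\theta^2/M^2\beta^2\sigma^2]$, which for small $\beta$ is negligible beside the Chernoff bound. Summing over centers and letting $\beta\to0$ proves (\ref{prob}).

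Since $g/\delta\to0$, the hypothesis of (\ref{prob}) is supplied by (\ref{key}). Restricting to states with $\kappa\le\lambda$ and letting $\beta\to0$ proves (\ref{shape}). Admitting all states, and writing $Z_J$ for the supremum of $\sum_J\xi_jt_j(\psi)$ over real $\psi$ with $\|\psi\|_A=1$, gives
\begin{equation}
\mathbb P(Z_J\ge\theta)\le\exp[-(\theta^2-o(1))E/s^2E_U].
\label{ZJ}
\end{equation}
These bounds are uniform in $J$.

For the matching lower bound we construct a focused beam. The paraxial equation $2i\partial_zv+\Delta_\perp v=0$ has the solution $\pi^{-1/2}(1+iz)^{-1}\exp[-x_\perp^2/2(1+iz)]$. It has unit norm in each transverse plane, and $\|v\|_4^4=\int dz/[2\pi(1+z^2)]=1/2$. Cut off its transverse Fourier transform smoothly at large wave number and renormalize. By Fatou's lemma the new solution $v$ has $\|v\|_4^4\ge1/2-\beta$. Let $a$ be a real band-limited Schwartz function, close enough to $e^{-|z|}$ in $H^1$ that $a(0)^4\ge1-\beta$ and $\int(a^2+a'^2)\le2+\beta$. With the origin at the center of $Q$, set
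\[
\varphi=e^{iz}\,a(\delta z)\,v(x_\perp/\sqrt L,\,z/L),\qquad L=g^{-1/2}.
\]
The window (\ref{window}) ensures $\delta/g\ll L\ll1/\delta$.

The wave vectors of $\varphi$ are $k=(k_\perp,1+\tau-k_\perp^2/2)$, with $|k_\perp|\le CL^{-1/2}$ and $|\tau|\le C\delta$. They satisfy $k^2=(1+\tau)^2-\tau k_\perp^2+k_\perp^4/4$, so $|k|-1=\tau+o(\delta)$. Consequently
\[
\|\varphi\|_A^2\sim L\delta\int(a^2+a'^2),\qquad\|\varphi\|_4^4\sim L^2a(0)^4\|v\|_4^4 .
\]
Let $\psi$ be $\varphi+\bar\varphi$ normalized to $\|\psi\|_A=1$, and put $\sigma=|t(\psi)|$. By (\ref{variance}),
\begin{equation}
\sigma^2\ge(1-C\beta-o(1))\frac{E_U}{2E},\qquad\max_j|t_j|\le\frac{Cg}{L\delta}=o(\sigma^2).
\label{trial}
\end{equation}

The charge extends a distance $O(1/\delta)$ along the axis and $o(1/\delta)$ across it. The part $\psi'$ removed by a smooth cutoff to $Q$ thus has $\|\psi'\|=o(\|\psi\|)$. By (\ref{symbol}), $\|\psi'\|_A^2\le\|\psi'\|\|A\psi'\|\le CE\|\psi'\|\|\psi\|=o(1)$. In view of (\ref{global}), the cutoff preserves (\ref{trial}).

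Now tilt the distribution by $e^{h\xi\cdot t}$ with $h=(1+\beta)/\sigma^2$. Since $\max_j|ht_j|\to0$, we have $\ln\mathbb Ee^{h\xi\cdot t}\sim h^2\sigma^2/2$. Under the tilt, $\xi\cdot t$ has mean tending to $1+\beta$ and variance tending to zero. Hence
\[
\mathbb P(1<\xi\cdot t<1+2\beta)\ge(1-o(1))\exp[-h(1+2\beta)+(1+o(1))h^2\sigma^2/2].
\]
Letting $\beta\to0$ gives $\mathbb P(\Omega)\ge e^{-(1+o(1))E/E_U}$, uniformly in the position of $Q$.

Statement (II) follows. For $\lambda<s^{-2}$ the probability in (\ref{shape}) is $o(\mathbb P(\Omega))$. A state with $\kappa>\lambda$ has $\mu>\lambda$ and $T[\psi]\le(4/\lambda)E\|\psi\|^2$, so (\ref{ball}) gives the bound on balls.

To prove (I), tile a large cube with cells of side $1/g$. Because $H$ is a differential operator, tail states in different cells are orthogonal for its quadratic form. The min--max principle gives $N(E)\ge g^3\inf_Q\mathbb P(\Omega)$, which is the lower bound.

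For the upper bound take $\phi_y(x)=g^{3/2}\phi(g(x-y))$, with $\phi$ real, smooth, compactly supported and $\int\phi^2=1$. Let $J(y)$ be the set of sites whose profiles meet the support of $\phi_y$. Fix $\theta<1$ and put $D(x)=\int\phi_y(x)^2\,\mathbf 1[Z_{J(y)}>\theta]\,d^3y$. Since $|V|\le Cg$,
\[
-\langle\psi,V\psi\rangle\le\theta\int\|\phi_y\psi\|_A^2\,d^3y+Cg\int D\psi^2 .
\]
The first integral averages $A(k+q)$ over an even distribution of $q$ with width $O(g)$. Taylor's formula for the polynomial $\varepsilon$ bounds it by $(1+Cg^2/E)\|\psi\|_A^2$. Therefore $H+E\ge\frac12(1-\theta)A-CgD$. By the Birman--Schwinger principle and (\ref{symbol}), the number of eigenvalues below $-E$ in a cube $\mathcal V$ is at most
\[
C_\theta\,g\,{\rm Tr}\big(A^{-1/2}D\mathbf 1_{\mathcal V}A^{-1/2}\big)\le C_\theta\,(g/\delta)\int_{\mathcal V}D .
\]
Taking the mean with (\ref{ZJ}), and then letting $\theta\to1$, completes (I).

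It remains to locate the distortions that do the binding. Let $s=1$, and let $J$ be the set of sites whose profiles meet $Q$. For each cylinder $\mathcal C$ of radius $w/\delta$ meeting $Q$, round two points of its axis, at distance $10R$ on either side of $Q$, to integer coordinates. The cylinder $\mathcal C^*$ of radius $3w/\delta$ about the new axis contains all sites of $J$ whose profiles meet the doubled cylinder $2\mathcal C$. There are at most $CR^6$ cylinders $\mathcal C^*$.

Fix $\nu\le1/9$. Given $\Omega$, with probability tending to one the ground state has $\kappa>1-\nu$. Normalize it by $\|\psi\|_A=1$. Then $E\|\psi\|^2\ge1/3$, and some $\mathcal C$ holds all but a fraction $\nu$ of the charge. Multiply $\psi$ by a smooth cutoff that vanishes on $\mathcal C$ and equals one outside $2\mathcal C$. The product $\psi'$ has $\|\psi'\|^2\le\nu/E$ and $T[\psi']\le C_w$. So (\ref{global}) gives, for small $g$,
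\[
\sum_{j\in J\setminus\mathcal C^*}t_j(\psi)^2\le|t(\psi')|^2\le C_w\,\nu\,E_U/E .
\]
For each $\mathcal C^*$, apply (\ref{prob}) with $\theta=\beta/3$ to all restricted vectors obeying this bound. If $\nu$ is small enough, the resulting probability is at most $e^{-2E/E_U}$. Its sum over $\mathcal C^*$ is $o(\mathbb P(\Omega))$. Outside this exceptional event, the sites in $\mathcal C^*$ contribute more than $1-\beta/3$ to $\xi\cdot t(\psi)$. Their potential $V_{\rm in}$ therefore satisfies
\[
\langle\psi,(T+V_{\rm in})\psi\rangle<-E\|\psi\|^2+\beta/3\le-(1-\beta)E\|\psi\|^2 .
\]

Finally, for a fixed $\mathcal C^*$ the inner and outer distortions are independent. Apply (\ref{ZJ}) at the depths $(1-\beta)E$ and $2\beta E$. The probability that the inner sites bind at the first depth and the outer sites at the second is at most $e^{-(1+\beta-o(1))E/E_U}$. Its sum over $\mathcal C^*$ is again $o(\mathbb P(\Omega))$. This proves (III).

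The picture that results depends on the distortions being bounded. A spherical wave $a(\delta r)\sin r/r$, with $a$ even and close to $e^{-|z|}$, has $\|\psi\|_4^4\approx\pi^2$ and $\|\psi\|_A^2\approx2\pi\delta$. Its ratio $\|\psi\|_4^4/\|\psi\|_A^4$ approaches $1/4E$, against $3/16E$ for the best standing beam. The same competition between spherical and antipodally concentrated waves is known from the Stein--Tomas inequality \cite{sphere}. A calculation with Gaussian white noise would therefore prefer an island. But the island owes its advantage to a few central sites, which would need distortions of order $\sqrt{E/E_U}$ standard deviations. These are the sites set aside in (\ref{key}). A bound on the bond strain disables them and leaves the filament as the cheapest fluctuation.

This also separates two meanings of the claim that filaments cause the Urbach edge. As a correlation built into the ensemble they are not needed, since our distortions are independent. As the structure underlying a tail state they are indispensable. By (\ref{shape}), states with only a small fraction $\lambda$ of their charge in any thin cylinder occur with a decay energy of at most $\lambda s^2E_U$.

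In conclusion, for the Hamiltonian (\ref{model}) in the window (\ref{window}): (1) independent bounded distortions give a tail lying between two exponentials, which coincide for $s=1$ and yield the Urbach energy (\ref{EU}); (2) the tail states carry at least a fraction $s^{-2}-o(1)$ of their charge on a filament of unbounded aspect ratio; (3) for $s=1$, the distortions in one such filament are necessary and sufficient for binding. These are asymptotic theorems about an effective medium. We have not shown that the band edges of a-Si obey (\ref{model}), and at the disorder strength of that material the window need not be wide. Our filaments are straight and many atoms across, whereas those of Ref.~\cite{pan} are chains of bonds shaped by relaxation. For $s>1$ we have not proved that $\ln N(E)/(E/E_U)$ has a limit.

\end{document}
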